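\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathbb{F}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\eps{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title{Sierpi\'nski polynomials and the Erd\H{o}s--Selfridge problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{Sierpi\'nski polynomial} for a positive integer $d$ is a polynomial $f \in \Z[x]$, with $f(1) \ne -d$, such that $f(x)x^n + d$ is reducible for every $n \ge 0$. The problem of deciding which $d$ admit such a polynomial goes back to work of Schinzel in 1967. Filaseta proved that every multiple of $4$ does, and that no odd number does unless there is a covering system whose moduli are distinct and odd. We show that Sierpi\'nski polynomials exist for every even $d$, and in particular for $d = 2$. This completes the classification, subject to the non-existence of odd covering systems, and we show that this condition is also necessary.
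\end{abstract}

\maketitle

\section{Introduction}

A \emph{covering system} is a finite family of arithmetic progressions, with moduli greater than~$1$, whose union is $\Z$. These systems were introduced by Erd\H{o}s~\cite{E50} in 1950, and ten years later Sierpi\'nski~\cite{Sie} used them to find odd positive integers $k$ such that $k \cdot 2^n + 1$ is never prime. Let us call a covering system an \emph{odd covering} if its moduli are distinct and odd. The Erd\H{o}s--Selfridge problem asks whether one exists. Following Hough's solution~\cite{H} of the minimum modulus problem, Hough and Nielsen~\cite{HN} proved that an odd covering must have a modulus divisible by $3$, and Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba~\cite{SF} proved that its moduli cannot all be square-free. Recently Dai, Li, Li and Yi~\cite{DLLY} showed that their least common multiple must be divisible by~$45$.

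One of the main reasons for interest in the problem is its connection with the polynomial form of Sierpi\'nski's theorem. Given a positive integer $d$, say that $f \in \Z[x]$ is a \emph{Sierpi\'nski polynomial for $d$} if $f(1) \ne -d$ and
$$f(x)x^n + d$$
is reducible over $\Q$ for every $n \ge 0$. (The condition on $f(1)$ rules out the trivial factor $x - 1$.) Motivated by a question of Tur\'an, Schinzel~\cite{Sch} constructed such a polynomial for $d = 12$, and showed that one for $d = 1$ would give rise to an odd covering. Filaseta~\cite{F} extended the second result to all odd $d$, and constructed Sierpi\'nski polynomials for all $d \equiv 0 \pmod 4$. In the remaining case $d \equiv 2 \pmod 4$, Jones~\cite{J} found examples for infinitely many $d \equiv 6 \pmod{12}$. As far as we know, the general case, and in particular the case $d = 2$, has remained open. Our main theorem settles it.

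\begin{theorem}\label{thm:even}
For every even positive integer\/ $d$, there exists a polynomial\/ $f$ with coefficients in $\{0,1\}$ such that\/ $f(x)x^n + d$ is reducible over\/ $\Q$ for every\/ $n \ge 0$.
\end{theorem}

Taking reciprocals, we obtain a polynomial $h \in \Z[x]$, with $h(0) = 1$ and $h(1) > 0$, such that $2x^n + h(x)$ is reducible for all large $n$. Schinzel's theorem says that this cannot happen with $x^n$ in place of $2x^n$, unless there is an odd covering.

Our second theorem concerns odd $d$. Its first part is a converse to the theorems of Schinzel and Filaseta, and its second part strengthens them. Say that a covering system is \emph{$p$-simple} if at most one of its progressions has modulus equal to a power of the prime $p$. Note that this places no restriction on the other moduli divisible by $p$.

\begin{theorem}\label{thm:odd}
Let\/ $d$ be an odd positive integer.
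\begin{itemize}
\item[$(a)$] If some odd covering is $p$-simple for every odd prime $p \nmid d$, then there is a Sierpi\'nski polynomial for $d$.
\item[$(b)$] If there is a Sierpi\'nski polynomial for $d$, then for every odd prime $p \nmid d$ some odd covering is $p$-simple.
\end{itemize}
\end{theorem}

The two conditions differ only in the order of the quantifiers. To put part~$(a)$ in context, recall that Schinzel~\cite{Sch} deduced from the irreducibility statement for $d = 1$ that in every covering system one modulus divides another; this consequence was later proved in~\cite{DUS}. Part~$(a)$ shows that the statement is much closer to the Erd\H{o}s--Selfridge problem itself. For example, it contains the main theorem of~\cite{SF}, since a system with distinct square-free moduli is $p$-simple for every~$p$.

Applying part~$(a)$ with $d$ equal to the product of the primes used by an odd covering, and combining this with part~$(b)$ and Theorem~\ref{thm:even}, gives the following dichotomy.

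\begin{corollary}\label{cor:class}
If there is no odd covering, then Sierpi\'nski polynomials exist for $d$ if and only if\/ $d$ is even. If there is an odd covering, then they also exist for some odd square-free~$d$.
\end{corollary}

We do not resolve the Erd\H{o}s--Selfridge problem, and so we cannot say which alternative holds. Theorem~\ref{thm:even}, however, is unconditional, and its proof is self-contained and needs no computer.

As in~\cite{F,J,Sch}, we force $f(x)x^n + d$ to have a cyclotomic factor for every $n$. This requires a covering system in which few pairs of moduli have a prime power as their ratio. The main idea is to move an arbitrary system with odd moduli into a single residue class modulo a large power of $2$, giving each progression its own power of $2$. This removes almost all of the troublesome pairs. The other residue classes are covered using the moduli $2,4,8,\ldots$, and although every pair of these has prime power ratio, they can be used at no cost.

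The paper is arranged as follows. Section~\ref{sec:cyclo} contains two standard facts about cyclotomic polynomials. In Section~\ref{sec:general} we prove a general theorem that turns covering systems with odd moduli into Sierpi\'nski polynomials, and in Section~\ref{sec:odd} we prove Theorem~\ref{thm:odd}. In Section~\ref{sec:even} we construct the covering system needed for Theorem~\ref{thm:even}.

\section{Cyclotomic factors}\label{sec:cyclo}

Write $\Phi_m$ for the $m$th cyclotomic polynomial. Given a prime $p$, say that distinct positive integers $m$ and $m'$ are \emph{$p$-adjacent} if the larger is a power of $p$ times the smaller, and that they are \emph{adjacent} if they are $p$-adjacent for some prime~$p$. The two lemmas below are known, cf.~\cite{F,Sch}, and we include their short proofs. The first allows us to prescribe a polynomial independently modulo $\Phi_m$ and $\Phi_{m'}$.

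\begin{lemma}\label{lem:ideal}
Let\/ $m \ne m'$. The ideal\/ $(\Phi_m,\Phi_{m'})$ of\/ $\Z[x]$ contains $p$ if\/ $m$ and\/ $m'$ are $p$-adjacent, and contains $1$ if they are not adjacent.
\end{lemma}

\begin{proof}
Set $t = \gcd(m,m')$, and note that $x^t = 1$ in the ring $R = \Z[x]/(\Phi_m,\Phi_{m'})$. If a prime $p$ divides $m/t$, then $x^{m/p} = 1$ in $R$. Since $\Phi_m$ divides $\sum_{j=0}^{p-1} x^{jm/p}$, it follows that $p = 0$ in $R$. The same holds for each prime dividing $m'/t$, and this proves the first claim. If $m$ and $m'$ are not adjacent, then $(m/t)(m'/t)$ has two distinct prime factors. Both vanish in $R$, and so $1 = 0$ in~$R$.
\end{proof}

The second lemma describes the constraint imposed by an adjacent pair.

\begin{lemma}\label{lem:compatible}
Let\/ $f \in \Z[x]$, let\/ $p \nmid d$ be prime, and let\/ $m < m'$ be $p$-adjacent. Suppose that
$$\Phi_m \mid f(x)x^n + d \qquad \text{and} \qquad \Phi_{m'} \mid f(x)x^{n'} + d.$$
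If\/ $p$ is odd then $n \equiv n' \pmod m$. If\/ $p = 2$ then $n$ and $n'$ are congruent modulo the odd part of\/ $m$.
\end{lemma}

\begin{proof}
We may assume that $n \ne n'$. Write $m = p^s e$ and $|n - n'| = p^t N$, where $p \nmid eN$, and work in $\F_p[x]$. There we have $\Phi_m = \Phi_e^{\varphi(p^s)}$, and similarly for $m'$, so $\Phi_m \mid \Phi_{m'}$. Hence $\Phi_m$ divides
$$x^{n'}\big( f(x)x^n + d \big) - x^n \big( f(x)x^{n'} + d \big) = d\big( x^{n'} - x^n \big),$$
and therefore divides $(x^N - 1)^{p^t}$. The roots of $\Phi_e$ in characteristic $p$ have order $e$, and $x^N - 1$ has no repeated roots, so $e \mid N$ and $\varphi(p^s) \le p^t$. When $p$ is odd the last inequality gives $s \le t$, as required.
\end{proof}

\section{A general theorem}\label{sec:general}

Both Theorem~\ref{thm:even} and Theorem~\ref{thm:odd}$(a)$ will be deduced from the following result. Its key feature is that the moduli of $\cA$ may contain any number of adjacent pairs.

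\begin{theorem}\label{thm:general}
Let\/ $d$ be a positive integer, and let\/ $\cA$ be a covering system with odd moduli. Suppose that
\begin{itemize}
\item[$(i)$] each modulus is used at most twice, and at most once if\/ $d$ is odd;
\item[$(ii)$] $\cA$ is $p$-simple for every odd prime $p \nmid d$.
\end{itemize}
Then there is a Sierpi\'nski polynomial for $d$ with coefficients in $\{0,1\}$.
\end{theorem}

The first step is to replace $\cA$ by a system with very few adjacent pairs. Given a finite set $M$ of positive integers and $m \in M$, define
$$w(m) := \prod_p p^{\,|\{ m' \in M \,:\, m' \text{ is $p$-adjacent to } m \}|}.$$

\begin{lemma}\label{lem:lift}
If\/ $\cA$ and $d$ are as in Theorem~\ref{thm:general}, then there is a covering system
$$\cB = \{ a_m + m\Z : m \in M \}$$
with distinct moduli such that, for each $m \in M$, we have $a_m = m/2$ if\/ $m$ is a power of\/ $2$, and\/ $w(m) \mid d$ otherwise.
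\end{lemma}

\begin{proof}
Let $\cA_0$ consist of the progressions in $\cA$ whose modulus is a power of a prime not dividing $d$. List the other progressions as $A_1,\ldots,A_K$, with moduli $m_1,\ldots,m_K$, and set
\begin{equation}\label{eq:lift}
\cB := \cA_0 \,\cup\, \big\{ 2^{k-1} + 2^k\Z : 1 \le k \le K \big\} \,\cup\, \big\{ A_k \cap 2^k\Z : 1 \le k \le K \big\}.
\end{equation}
An integer that is not divisible by $2^K$ is covered by the second family. A multiple of $2^K$ lies in some member of $\cA$, and is therefore covered by the first or third family. Thus $\cB$ is a covering system.

The progression $A_k \cap 2^k\Z$ has modulus $2^k m_k$. Hence, for each $1 \le k \le K$, the moduli of $\cB$ that are exactly divisible by $2^k$ are $2^k$ and $2^k m_k$. The odd moduli of $\cB$ are those of $\cA_0$, which by~$(ii)$ are powers of distinct primes. In particular, the moduli of $\cB$ are distinct.

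Now, two adjacent integers have either the same odd part, or the same power of $2$. No two moduli of $\cA_0$ are adjacent, and none of them equals any $m_k$, so $w(m) = 1$ for each of these moduli. The modulus $2^k m_k$ can be adjacent only to
\begin{itemize}
\item $2^j m_j$, where $j \ne k$ and $m_j = m_k$. By~$(i)$ there is at most one such $j$, and none unless $2 \mid d$;
\item $2^k$, which happens only if $m_k$ is a power of an odd prime $p$. In this case $p \mid d$, since $A_k \notin \cA_0$.
\end{itemize}
It follows that $w(2^k m_k) \mid d$, as required.
\end{proof}

The lemma gives no bound on $w(2^k)$, but none is needed: the constant polynomial $d$ deals with all the powers of $2$ at once, because of the familiar factorizations of $x^n + 1$. This special behaviour of the prime $2$ already appears in Schinzel's work~\cite{Sch}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\cB$ be given by Lemma~\ref{lem:lift}, with $0 \le a_m < m$ for each $m \in M$, and let $M^*$ be the set of $m \in M$ that are not powers of $2$.

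Fix $m \in M^*$. For each $m' \in M \setminus \{m\}$, Lemma~\ref{lem:ideal} provides a multiple of $\Phi_{m'}$ that is congruent modulo $\Phi_m$ to $p$, if $m$ and $m'$ are $p$-adjacent, and to $1$, if they are not adjacent. Multiplying these together, and then multiplying by the integer $d/w(m)$, we obtain $u_m \in \Z[x]$ with
\begin{equation}\label{eq:um}
u_m \equiv d \pmod{\Phi_m} \qquad \text{and} \qquad u_m \equiv 0 \pmod{\Phi_{m'}}
\end{equation}
for every $m' \in M \setminus \{m\}$. Define
$$g(x) := d - \sum_{m \in M^*} \big( 1 + x^{m - a_m} \big) u_m(x).$$

We claim that, for each $m \in M$ and $n \ge 0$,
\begin{equation}\label{eq:divides}
n \equiv a_m \pmod m \quad \Longrightarrow \quad \Phi_m \mid g(x)x^n + d.
\end{equation}
Indeed, if $m \in M^*$ then~\eqref{eq:um} gives $g \equiv -dx^{m - a_m}$ modulo $\Phi_m$, and hence $g(x)x^n \equiv -d$. If $m$ is a power of $2$, then $g \equiv d$ and $x^n \equiv x^{m/2} \equiv -1$ modulo $\Phi_m$, and the same conclusion holds.

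It remains to adjust the coefficients. Let $L$ be the least common multiple of the elements of $M$, and note that each $\Phi_m$ with $m \in M$ divides both $x^L - 1$ and $1 + x + \cdots + x^{L-1}$. Reduce $g$ modulo the first of these, and add a large integer multiple of the second. The result is a polynomial $\sum_{i=0}^{L-1} c_i x^i$ with every $c_i \ge 2$. Set
$$f(x) := \sum_{i=0}^{L-1} \, \sum_{j=0}^{c_i - 1} x^{i + jL}.$$
Then $f$ has coefficients in $\{0,1\}$, so $f(1) \ne -d$, and $f \equiv g \pmod{\Phi_m}$ for every $m \in M$. Since $\cB$ covers $\Z$, it follows from~\eqref{eq:divides} that for every $n \ge 0$ the polynomial $f(x)x^n + d$ is divisible by $\Phi_m$ for some $m \in M$. This is a proper factor, because $\deg \Phi_m < L \le \deg f$.
\end{proof}

\section{Proof of Theorem~\ref{thm:odd}}\label{sec:odd}

Part~$(a)$ is the case of Theorem~\ref{thm:general} in which $d$ is odd. For part~$(b)$ we need to know that every Sierpi\'nski polynomial for an odd $d$ comes from a covering system. We will use the following theorem of Schinzel, in the form given by Filaseta, Ford and Konyagin~\cite{FFK}. A polynomial $h$ is \emph{reciprocal} if $h(x) = \pm x^{\deg h} h(1/x)$. The \emph{non-reciprocal part} of a polynomial is obtained by removing its irreducible reciprocal factors with positive leading coefficient.

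\begin{theorem}\label{thm:FFK}
Let\/ $f,g \in \Z[x]$ have no common factor other than $\pm 1$, and suppose that\/ $f(0)g(0) \ne 0$. For all sufficiently large $n$, the non-reciprocal part of\/ $f(x)x^n + g(x)$ is irreducible or equal to $\pm 1$, unless either
\begin{itemize}
\item[$(i)$] $-fg$ is an $\ell$th power for some prime $\ell \mid n$, or
\item[$(ii)$] $4 \mid n$ and, for some $\eps \in \{-1,1\}$, one of\/ $\eps f$ and\/ $\eps g$ is a fourth power and the other is four times a fourth power.
\end{itemize}
\end{theorem}

The next lemma is implicit in~\cite{F,Sch}.

\begin{lemma}\label{lem:cover}
If\/ $d$ is odd and $f$ is a Sierpi\'nski polynomial for $d$, then there is a covering system $\{a_m + m\Z : m \in M\}$, with distinct moduli and with each $a_m \ge 0$, such that\/ $\Phi_m \mid f(x)x^{a_m} + d$ for every $m \in M$.
\end{lemma}

\begin{proof}
Divide $f$ and $d$ by their common integer factor, and divide $f$ by a power of $x$, which only translates the progressions. We may thus assume that $f$ and $d$ are coprime, that $f(0) \ne 0$, and that $f(x)x^n + d$ is reducible for all large $n$. Note that $f \ne -d$, and also that $f \ne d$, since $x^{2^k} + 1$ is irreducible for every $k$. Hence $f(x)f(1/x) - d^2$ is not identically zero.

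If $\alpha$ is a root of a reciprocal factor of $f(x)x^n + d$, then so is $1/\alpha$, and therefore $f(\alpha)f(1/\alpha) = d^2$. This leaves finitely many possibilities for $\alpha$. If $\alpha$ is not a root of unity, then it is a root of $f(x)x^n + d$ for at most one $n$. If it is a root of unity of order $m$, then $m > 1$, since $f(1) \ne -d$, and the corresponding $n$ lie in a single progression $A_m = a_m + m\Z$. Let $M$ be the finite set of orders that arise.

Let $P$ be the set of primes $\ell$ such that $-df$ is an $\ell$th power; it is finite, since $df \ne \pm 1$. By Theorem~\ref{thm:FFK} and periodicity, $\Z$ is covered by the progressions $A_m$ with $m \in M$, the progressions $\ell\Z$ with $\ell \in P$, and possibly $4\Z$. Since $d$ is odd, the last of these is needed only if $4 \mid f$. But then $f(\alpha)\alpha^n = -d$ is impossible for an algebraic integer $\alpha$, so $M = \emptyset$ and the integer $1$ is not covered. Hence $4\Z$ is not needed.

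Finally, we remove the progressions $\ell\Z$. If $\ell \in P$ then, since $d$ and $f$ are coprime, $d$ is an $\ell$th power and $-f/d = h^\ell$ for some $h \in \Q[x]$. Suppose that $\ell$ divides some $m \in M$, and let $\zeta$ be a root of unity of order $m$. Then $h(\zeta)^\ell = \zeta^{-a_m}$, so $h(\zeta)$ is a root of unity in $\Q(\zeta)$, and its order divides $r = \operatorname{lcm}(2,m)$. Thus $\zeta^{a_m r/\ell} = 1$, which implies that $\ell \mid a_m$, and so $A_m \subseteq \ell\Z$.

It follows that $\Z$ is covered by the progressions $\ell\Z$ with $\ell \in P$, together with those $A_m$ whose moduli have no prime factor in $P$. By the Chinese Remainder Theorem, the latter progressions cover $\Z$ on their own.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}$(b)$]
Let $p \nmid d$ be an odd prime, and let $\{a_m + m\Z : m \in M\}$ be given by Lemma~\ref{lem:cover}. If $m < m'$ are $p$-adjacent elements of $M$, then $a_{m'} + m'\Z \subseteq a_m + m\Z$, by Lemma~\ref{lem:compatible}, and we may discard $m'$. We may therefore assume that, for each $k \ge 0$, there is at most one element of $M$ of the form $2^k p^j$ with $j \ge 0$.

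Let $2^K$ be the largest power of $2$ that divides an element of $M$. Choosing one binary digit at a time, we can find an integer $b$ such that
\begin{equation}\label{eq:avoid}
b \not\equiv a_m \pmod{2^k} \qquad \text{whenever } m = 2^k p^j \in M \text{ with } k \ge 1 \text{ and } j \ge 0.
\end{equation}
Indeed, $b \bmod 2^{k-1}$ has two lifts modulo $2^k$, and at most one of them is forbidden.

Now keep only the progressions that meet $b + 2^K\Z$, and replace each modulus by its odd part. By the Chinese Remainder Theorem the resulting progressions cover $\Z$. By Lemma~\ref{lem:compatible}, applied with the prime $2$, any two of them with the same modulus coincide. By~\eqref{eq:avoid}, a new modulus of the form $p^j$ with $j \ge 0$ can only come from $m = p^j$. There is at most one such $m \in M$, and it is not equal to $1$. We have therefore found a $p$-simple odd covering.
\end{proof}

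\section{The even case}\label{sec:even}

By Theorem~\ref{thm:general}, to prove Theorem~\ref{thm:even} it is enough to construct the following system.

\begin{prop}\label{prop:double}
There is a covering system with odd moduli in which each modulus is used at most twice, and in which the only progressions with prime power modulus are $p\Z$ for $p \in \{3,5,7,11,13,17\}$.
\end{prop}

Covering systems with odd moduli and a single repeated modulus were constructed in~\cite{B,HSW}. The difference here is that we may repeat many moduli, but may not use $9, 25, 27, \ldots$ at all. We will cover the classes $1$ and $2$ modulo $3$ separately, and then combine the two constructions. The device of following a chain of powers of one prime, and closing it off with the help of another, is standard; see, for example,~\cite{N}.

Let $W$ be the set of integers coprime to $5 \cdot 7 \cdot 11 \cdot 13 \cdot 17$. For $n \in W$ and each of these five primes $p$, write $n_p \in \{1,\ldots,p-1\}$ for the residue of $n$ modulo $p$. In the tables below, only these non-zero residues are counted. Say that a finite family of progressions is \emph{good} if it covers $W$, uses each modulus at most five times, and uses each prime power modulus at most three times. We will construct two good families $\cC_1$ and $\cC_2$ with no modulus in common.

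\subsection{The family $\cC_1$}

Let $\cC_1$ consist of the following progressions, where $i$ ranges over $\{2,3,4\}$. The last column gives the number of progressions with each modulus.
\[
\begin{array}{c|l|c}
\text{Modulus} & \text{Residues} & \text{Number} \\ \hline
5 & n_5 \in \{2,3,4\} & 3 \\
5^i & n \equiv 1 + j \cdot 5^{i-1} \ (\mathrm{mod}\ 5^i), \quad j \in \{1,2,3\} & 3 \\
5^i \cdot 7 & n \equiv 1 + 4 \cdot 5^{i-1} \ (\mathrm{mod}\ 5^i), \quad n_7 \le 5 & 5 \\
5^i \cdot 11 & n \equiv 1 + 4 \cdot 5^{i-1} \ (\mathrm{mod}\ 5^i), \quad n_{11} \le 5 & 5 \\
5^i \cdot 7 \cdot 11 & n \equiv 1 + 4 \cdot 5^{i-1} \ (\mathrm{mod}\ 5^i), \quad n_7 = 6, \quad n_{11} \ge 6 & 5 \\
5^i \cdot 13 & n \equiv 1 \ (\mathrm{mod}\ 5^i), \quad 4i - 7 \le n_{13} \le 4i - 4 & 4
\end{array}
\]

\begin{lemma}\label{lem:C1}
The family\/ $\cC_1$ is good.
\end{lemma}

\begin{proof}
The multiplicities can be read off from the table, so let $n \in W$. By the first row we may assume that $n \equiv 1 \pmod 5$. If $n \equiv 1 \pmod{5^4}$, then $n$ is covered by the last row, since the three ranges for $n_{13}$ make up $\{1,\ldots,12\}$. Otherwise $n \equiv 1 + j \cdot 5^{i-1} \pmod{5^i}$ for some $i \in \{2,3,4\}$ and $j \in \{1,2,3,4\}$. The second row covers the cases $j \le 3$, and the next three rows cover the case $j = 4$.
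\end{proof}

\subsection{The family $\cC_2$}

Let $\cC_2$ consist of the following progressions.
\[
\begin{array}{c|l|c}
\text{Modulus} & \text{Residues} & \text{Number} \\ \hline
p \in \{7,11,13,17\} & n_p \ge p - 3 & 3 \\
5 \cdot 7 & n_7 = 3, \ \text{ or } \ (n_5,n_7) = (4,2) & 5 \\ \hline
7 \cdot 11 & n_7 = 1, \quad 3 \le n_{11} \le 7 & 5 \\
7 \cdot 13 & n_7 = 1, \quad 5 \le n_{13} \le 9 & 5 \\
11 \cdot 13 & n_{11} = 1, \quad n_{13} \le 4 & 4 \\
7 \cdot 11 \cdot 13 & n_7 = 1, \quad n_{11} = 2, \quad n_{13} \le 4 & 4 \\ \hline
5 \cdot 11 & n_5 = 1, \quad n_{11} \le 5 & 5 \\
5 \cdot 7 \cdot 11 & n_5 = 1, \quad n_7 = 2, \quad 6 \le n_{11} \le 7 & 2 \\ \hline
5 \cdot 13 & n_5 = 2, \quad n_{13} \le 5 & 5 \\
5 \cdot 7 \cdot 13 & n_5 = 2, \quad n_7 = 2, \quad 6 \le n_{13} \le 9 & 4 \\ \hline
5 \cdot 17 & n_5 = 3, \quad n_{17} \le 5 & 5 \\
7 \cdot 17 & n_7 = 2, \quad 6 \le n_{17} \le 10 & 5 \\
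5 \cdot 7 \cdot 17 & n_5 = 3, \quad n_7 = 2, \quad 11 \le n_{17} \le 13 & 3
\end{array}
\]
These moduli are square-free and different from $5$, so none of them is used by $\cC_1$.

\begin{lemma}\label{lem:C2}
The family\/ $\cC_2$ is good.
\end{lemma}

\begin{proof}
Again we need only check that $W$ is covered. If $n \in W$ is not covered by the first block of the table, then
$$n_{11} \le 7, \qquad n_{13} \le 9 \qquad \text{and} \qquad n_{17} \le 13,$$
and either $n_7 = 1$, or $n_7 = 2$ and $n_5 \le 3$.

If $n_7 = 1$, then the moduli $7 \cdot 11$ and $7 \cdot 13$ leave only the case $n_{11} \le 2$ and $n_{13} \le 4$, which is covered by the rest of the second block. If $n_7 = 2$, then the third block covers every $n_{11} \le 7$ when $n_5 = 1$, the fourth covers every $n_{13} \le 9$ when $n_5 = 2$, and the fifth covers every $n_{17} \le 13$ when $n_5 = 3$.
\end{proof}

\subsection{Reducing the multiplicity}

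Finally, we use the powers of $3$ to bring the multiplicities down from five to two.

\begin{proof}[Proof of Proposition~\ref{prop:double}]
We build a family $\cA$ as follows. First include the six progressions $p\Z$ with $p \in \{3,5,7,11,13,17\}$, and the progressions
\begin{equation}\label{eq:close}
\big( r + 3^i\Z \big) \cap \big( i + 19\Z \big) \qquad \text{for } r \in \{1,2\} \text{ and } 1 \le i \le 19.
\end{equation}
Next, for each $r \in \{1,2\}$ and each modulus $m$ of $\cC_r$, list the progressions of $\cC_r$ with modulus $m$ as $B_1,\ldots,B_s$, where $s \le 5$. For each $t \le s$, include in $\cA$
\begin{itemize}
\item the progression $B_t \cap (r + 3\Z)$, if $t \in \{1,2\}$;
\item the progressions $B_t \cap (r + j \cdot 3^{i-1} + 3^i\Z)$ for $j \in \{1,2\}$ and $2 \le i \le 19$, if $t = 3$;
\item the progression $B_t$ itself, if $t \in \{4,5\}$.
\end{itemize}

The progressions arising from $m$ have moduli $3^i m$ with $0 \le i \le 19$, each used at most twice. Every such $m$ is coprime to $3 \cdot 19$ and belongs to only one of $\cC_1$ and $\cC_2$, and each modulus in~\eqref{eq:close} is used exactly twice. Hence no modulus is used more than twice in $\cA$. Moreover, $3^i m$ is a prime power only if $i = 0$ and $m$ is a prime power. This does not occur, since for such $m$ we have $s \le 3$.

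To see that $\cA$ covers $\Z$, let $n$ be an integer that is divisible by none of the six primes. Then $n \in W$, and $n \equiv r \pmod 3$ for some $r \in \{1,2\}$. If $n \equiv r \pmod{3^{19}}$, then $n$ lies in the progression~\eqref{eq:close} with $i \equiv n \pmod{19}$. Otherwise $n \equiv r + j \cdot 3^{i-1} \pmod{3^i}$ for some $j \in \{1,2\}$ and $2 \le i \le 19$. By Lemmas~\ref{lem:C1} and~\ref{lem:C2}, $n$ lies in some progression $B_t$ of $\cC_r$, and hence in one of the progressions of $\cA$ arising from $B_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
The system given by Proposition~\ref{prop:double} is $p$-simple for every odd prime $p$, and uses each modulus at most twice. It therefore satisfies the hypotheses of Theorem~\ref{thm:general} for every even~$d$.
\end{proof}

The case $d = 1$ remains open. By Theorem~\ref{thm:odd}$(b)$, to show that it admits no Sierpi\'nski polynomial one need not solve the Erd\H{o}s--Selfridge problem in full: it would be enough to prove that every odd covering has at least two moduli that are powers of~$3$.

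\end{document}
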